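\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Completing a weak multiplier Hopf algebra]
{A short construction of the $C^*$-algebraic quantum groupoid of a weak multiplier Hopf ${}^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Weak multiplier Hopf algebra, Locally compact quantum groupoid, KMS weight, Local unit}

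\begin{abstract}
Kahng showed that a weak multiplier Hopf ${}^*$-algebra with positive faithful integrals, subject to a quasi-invariance condition, can be completed to a $C^*$-algebraic quantum groupoid of separable type. We give a short proof. The main difficulty is to see that the modular group of an integral preserves the $C^*$-completion $A$. We show that it maps $A$ into $M(A)$, and then use a local unit and analytic continuation to return to $A$. The argument needs no unitary antipode, no Radon--Nikodym theorem for weights, and no analysis of the modular element. The two Haar weights it produces extend the two given integrals.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The {\em weak multiplier Hopf algebras\/} of Van Daele and Wang \cite{VDW1}, \cite{VDW3} are algebraic models for quantum groupoids, in which the algebra may lack a unit and $E=\Delta(1)$ may differ from $1\otimes1$. Their counterparts among $C^*$-algebras are the {\em locally compact quantum groupoids of separable type\/} of Kahng and Van Daele \cite{KVD1}, \cite{KVD2}. The two theories were connected by Kahng \cite[Theorem~6.3]{Kahng}: a weak multiplier Hopf ${}^*$-algebra $\cA$ with positive faithful integrals $\varphi$ and $\psi$, satisfying a quasi-invariance condition, gives rise to such a quantum groupoid. The purpose of the present paper is to give a simpler proof of this theorem, under the same hypotheses.

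The model for results of this kind is the construction of Kustermans and Van Daele \cite{KuVD} for quantum groups, where $E=1\otimes1$. That case was simplified by De Commer and Van Daele \cite{DCVD}, who diagonalized the modular element and the modular automorphisms, and again by Van Daele \cite{VD23}, who works with a square root of the modular element. Timmermann \cite{Tim} gave a related construction for proper dynamical quantum groups. For weak multiplier Hopf algebras, the only proof we know of is the one in \cite{Kahng}.

It is not hard to obtain a $C^*$-algebra $A$ from the GNS construction for $\varphi$, and modular theory then supplies a weight and a modular group $(\sigma_t)$ on $A''$. What is hard is to prove that $\sigma_t(A)=A$. In \cite{Kahng} this comes at the end of a long chain of results. The chain includes the polar decomposition of the antipode, the commutation of two modular groups, a Radon--Nikodym theorem for weights, the positivity and the coproduct of the modular element, and an auxiliary Hilbert space built from that element.

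We replace this chain by the following argument. Let $a\in\cA$. One first checks that $\sigma_t(a)$ lies in the multiplier algebra $M(A)$ and depends analytically on $t$. Now choose $e\in\cA$ with $ea=a$. Then
$$
\sigma_t(a)\equiv\bigl(\sigma_t(e)-e\bigr)\sigma_t(a)\pmod A.
$$
For small $t$ the first factor on the right has norm less than $1$, so $\sigma_t(a)\in A$. By analyticity, the same holds for every $t$. This argument does not involve quasi-invariance, so it applies equally to $\psi$, and no separate construction of a right Haar weight is needed.

Several ingredients come from earlier work. The operators $W$ and $K$, and the commutation relation in Proposition~\ref{WK}, are those of \cite{KuVD} and \cite{Kahng}. The structure of the base algebras is due to Van Daele \cite{VDsep}. Proposition~\ref{slices} is an analogue of a theorem of Runde \cite{Runde} on locally compact quantum groups, and its proof adapts a finite-dimensionality argument from \cite{DCVD}. That paper also combines a local unit with a norm perturbation, in order to prove square integrability. We prove all of these ingredients in the form we need, and no result of \cite{Kahng} is used. We quote only the basic algebraic theory (Theorem~\ref{facts}) and standard facts about weights and left Hilbert algebras (\S\ref{sub1.3} and \S\ref{sub4.1}).

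Section~\ref{sec1} fixes the setting. The base algebras are treated in Section~\ref{sec2}, and the $C^*$-bialgebra $(A,\Delta)$ in Section~\ref{sec3}. Section~\ref{sec4} contains the argument sketched above. The two invariant weights are obtained in Section~\ref{sec5}, and the theorem is stated and assembled in Section~\ref{sec6}.

\section{The algebraic framework}\label{sec1}

We write $\odot$ for algebraic tensor products, and $\otimes$ for minimal $C^*$-tensor products and Hilbert space tensor products. Inner products are linear in the first variable, and $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$.

\subsection{Weak multiplier Hopf ${}^*$-algebras with faithful integrals}\label{sub1.1}

The following is the setting of \cite[\S1.5]{Kahng}.

\begin{defn}\label{wmha}
A {\em weak multiplier Hopf ${}^*$-algebra with faithful integrals\/} consists of the following data.
\begin{enumerate}
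\item A non-degenerate ${}^*$-algebra $\cA$ with $\cA^2=\cA$, and a ${}^*$-homomorphism $\Delta:\cA\to M(\cA\odot\cA)$. For $a,b,c\in\cA$, the products $\Delta(a)(1\otimes b)$ and $\Delta(a)(b\otimes1)$ lie in $\cA\odot\cA$, and
\begin{equation}\label{coass}
(c\otimes1\otimes1)(\Delta\otimes\id)\bigl(\Delta(a)(1\otimes b)\bigr)
=(\id\otimes\Delta)\bigl((c\otimes1)\Delta(a)\bigr)(1\otimes1\otimes b).
\end{equation}
The map $\Delta$ is {\em full\/}: the elements $(\id\otimes f)(\Delta(a)(1\otimes b))$, with $f$ a linear functional, span $\cA$, and so do the elements $(f\otimes\id)(\Delta(a)(b\otimes1))$.
\item A self-adjoint idempotent $E\in M(\cA\odot\cA)$ such that $\Delta(\cA)(\cA\odot\cA)=E(\cA\odot\cA)$ and
\begin{equation}\label{unit}
(\id\otimes\Delta)(E)=(E\otimes1)(1\otimes E)=(1\otimes E)(E\otimes1)=(\Delta\otimes\id)(E).
\end{equation}
\item Two ${}^*$-subalgebras $\cB,\cC\subseteq M(\cA)$ with $\cB\cA=\cA=\cC\cA$, such that $E\in M(\cB\odot\cC)$ is a regular separability idempotent \cite{VDsep}. Thus there are an anti-isomorphism $S_{\cB}:\cB\to\cC$ and functionals $\nu$ on $\cB$ and $\mu$ on $\cC$ with
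\begin{equation}\label{sep}
E(b\otimes1)=E\bigl(1\otimes S_{\cB}(b)\bigr)\in\cB\odot\cC\quad(b\in\cB),
\end{equation}
and $(\nu\otimes\id)(E)=1$, $(\id\otimes\mu)(E)=1$.
\item Positive faithful functionals $\varphi$ and $\psi$ on $\cA$, which are a left and a right integral, respectively: $(\id\otimes\varphi)(\Delta a)\in M(\cC)$ and $(\psi\otimes\id)(\Delta a)\in M(\cB)$ for all $a\in\cA$.
\end{enumerate}
\end{defn}

We fix such data for the rest of the paper. Since $\cA^2=\cA$, the functional $\varphi$ is hermitian. By the Cauchy--Schwarz inequality, $\varphi(a^*a)>0$ for $a\ne0$. The definition is symmetric: if we flip $\Delta$ and $E$, it holds again with $(\cB,\psi)$ and $(\cC,\varphi)$ interchanged.

\subsection{The antipode and the integrals}\label{sub1.2}

By \cite[Theorem~3.15]{LS}, the pair $(\cA,\Delta)$ is a regular weak multiplier Hopf algebra in the sense of \cite{VDW1}. We need the following parts of the general theory. For (1)--(3), see \cite{VDW1}, in particular Section~4. For (4)--(6), see \cite[Section~1]{VDW3}, in particular Propositions~1.5, 1.7 and 1.9.

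\begin{thm}\label{facts}
\begin{enumerate}
\item For each $a\in\cA$ there is $e\in\cA$ with $ea=a$.
\item $E(\cA\odot\cA)=\Delta(\cA)(1\odot\cA)$.
\item The antipode $S$ is an anti-automorphism of $\cA$, with $S(S(a)^*)^*=a$. In Sweedler notation,
$\sum b_{(2)}S^{-1}(b_{(1)})a\otimes b_{(3)}=E(a\otimes b)$.
\item For $a,b\in\cA$, we have $(\id\otimes\varphi)(\Delta a)\in\cC$, $(\psi\otimes\id)(\Delta a)\in\cB$, and
$$
S\bigl((\id\otimes\varphi)(\Delta(a)(1\otimes b))\bigr)=(\id\otimes\varphi)\bigl((1\otimes a)\Delta(b)\bigr).
$$
\item There is an automorphism $\sigma$ of $\cA$ with $\varphi(ab)=\varphi(b\sigma(a))$.
\item There are invertible $\delta,\delta'\in M(\cA)$ with $\psi=\varphi(\,\cdot\,\delta)$ and $\varphi\circ S=\varphi(\,\cdot\,\delta')$.
\end{enumerate}
\end{thm}

No further property of $\delta$ or $\delta'$ will be used. The automorphism $\sigma$ extends to $M(\cA)$. For $m\in M(\cA)$ and $a\in\cA$ we then have $\varphi(ma)=\varphi(a\sigma(m))$, and taking complex conjugates gives $\sigma(m^*)=\sigma^{-1}(m)^*$.

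\begin{lem}\label{span}
The elements $(\id\otimes\varphi)(\Delta(a)(1\otimes b))$ span $\cA$, and so do the elements $(\varphi\otimes\id)((d^*\otimes1)\Delta(a)(c\otimes1))$, where $a,b,c,d\in\cA$.
\end{lem}

\begin{proof}
If a functional $f$ kills the first family, then $y=(f\otimes\id)(\Delta(a)(1\otimes b))$ satisfies $\varphi(y\cA)=0$, so $y=0$. By fullness, $f=0$. For the second family, argue in the same way with $y=(\id\otimes f)(\Delta(a)(c\otimes1))$.
\end{proof}

\subsection{Weights on $C^*$-algebras}\label{sub1.3}

We follow \cite{KV} and \cite[Section~1]{KVD1}. For a weight $\rho$ on a $C^*$-algebra $D$, put $\fN_\rho=\{x\in D:\rho(x^*x)<\infty\}$, and let $\fM_\rho$ be the span of the elements $x^*x$ with $x\in\fN_\rho$. A {\em KMS weight\/} is a faithful, densely defined, lower semi-continuous weight $\rho$ that is invariant under a norm-continuous one-parameter automorphism group $(\sigma^\rho_t)$, and satisfies $\rho(x^*x)=\rho\bigl(\sigma^\rho_{i/2}(x)\sigma^\rho_{i/2}(x)^*\bigr)$ for $x\in\cD(\sigma^\rho_{i/2})$.

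For such a weight, the set $\cG_\rho=\{r\omega:0<r<1,\ \omega\in D^*_+,\ \omega\le\rho\}$ is directed, and $\lim_{\omega\in\cG_\rho}\omega(x)=\rho(x)$ for $x\in\fM_\rho$. Given a second $C^*$-algebra $D'$, the space $\overline{\fM}_{\id\otimes\rho}$ is spanned by those $X\in M(D'\otimes D)^+$ for which the net $\bigl((\id\otimes\omega)(X)\bigr)_{\omega\in\cG_\rho}$ converges strictly. The limit is written $(\id\otimes\rho)(X)$, and $\id\otimes\rho$ is an $M(D')$-bimodule map. The slice map $\rho\otimes\id$ is defined likewise.

\section{The base $C^*$-algebras}\label{sec2}

The algebras $\cB$ and $\cC$ are direct sums of matrix algebras \cite{VDsep}. We include a proof, which also gives an explicit formula for $E$.

\begin{prop}\label{blocks}
We have $\cB=\bigoplus_\alpha B_\alpha$ and $\cC=\bigoplus_\alpha C_\alpha$, where $B_\alpha$ and $C_\alpha=S_{\cB}(B_\alpha)$ are full matrix ${}^*$-algebras, with units $p_\alpha$ and $q_\alpha$. For each $\alpha$ there are matrix units $(e_{kl})$ for $B_\alpha$ and $(f_{kl})$ for $C_\alpha$, and numbers $s_k>0$, such that
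$$
E_\alpha:=E(p_\alpha\otimes1)=E(1\otimes q_\alpha)=\sum_{k,l}s_ks_l\,e_{kl}\otimes f_{kl}.
$$
Moreover, $\nu(e_{kk})=s_k^{-2}$, $\nu(e_{kl})=0$ for $k\ne l$, and $S_{\cB}(e_{kl})=(s_k/s_l)f_{lk}$.
\end{prop}

\begin{proof}
For $x,b\in\cB$, Equation~\eqref{sep} gives
$$
xb=(\id\otimes\mu)\bigl(E(xb\otimes1)\bigr)=(\id\otimes\mu)\bigl(E(b\otimes1)(1\otimes S_{\cB}(x))\bigr).
$$
As $E(b\otimes1)$ is a finite sum of simple tensors, $\cB b$ is finite-dimensional. Taking adjoints, so is $b\cB$. Hence every finite subset of $\cB$ lies in a finite-dimensional ${}^*$-ideal. If $m\in M(\cA)$ and $m^*m=0$, then $\varphi((ma)^*ma)=0$ for all $a$, so $m=0$. These ideals are therefore finite-dimensional $C^*$-algebras, and $\cB$ is a direct sum of matrix algebras. The same is true of $\cC$ by symmetry, and $S_{\cB}$ matches up the summands.

Say $B_\alpha\cong M_n(\mathbb C)$. The element $E_\alpha$ is a projection in $B_\alpha\otimes C_\alpha\cong M_{n^2}(\mathbb C)$ with $(\nu\otimes\id)(E_\alpha)=q_\alpha$. By \eqref{sep}, the right ideal it generates is $E_\alpha(B_\alpha\otimes1)$, which has dimension at most $n^2$. So $E_\alpha$ has rank one. The Schmidt decomposition of a unit vector in its range gives the formula for $E_\alpha$, with $s_k\ge0$. Then $(\nu\otimes\id)(E_\alpha)=q_\alpha$ forces $s_k>0$ and determines $\nu$. Finally, $S_{\cB}(e_{kl})=(\nu\otimes\id)(E(e_{kl}\otimes1))=(s_k/s_l)f_{lk}$.
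\end{proof}

Let $B$ and $C$ be the $c_0$-direct sums of the $B_\alpha$ and the $C_\alpha$. Then $E=\sum_\alpha E_\alpha$ is a projection in $M(B\otimes C)$, and $R(e_{kl})=f_{lk}$ defines a ${}^*$-anti-isomorphism $R:B\to C$. For $b\in B^+$, put $\nu(b)=\sum_\alpha\nu(bp_\alpha)$. This is a direct sum of faithful positive functionals on matrix algebras. Hence it is a KMS weight, with $\sigma^\nu_t(e_{kl})=(s_l/s_k)^{2it}e_{kl}$.

\begin{prop}\label{triple}
$(E,B,\nu)$ is a separability triple in the sense of \cite[Section~2]{KVD1}. That is, $(\nu\otimes\id)(E)=1$, and
$$
(\nu\otimes\id)\bigl(E(b\otimes1)\bigr)=R\bigl(\sigma^\nu_{i/2}(b)\bigr),\quad b\in\cD(\sigma^\nu_{i/2}).
$$
\end{prop}

\begin{proof}
In each block $C_\alpha$, the net $\bigl((\omega\otimes\id)(E)\bigr)_{\omega\in\cG_\nu}$ increases to $q_\alpha$. So it converges strictly to $1$. By Proposition~\ref{blocks}, $R\circ\sigma^\nu_{i/2}=S_{\cB}$ on each $B_\alpha$. Checking block by block, we get $E(b\otimes1)=E\bigl(1\otimes R(\sigma^\nu_{i/2}(b))\bigr)$ for $b\in\cD(\sigma^\nu_{i/2})$. Now apply $\nu\otimes\id$.
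\end{proof}

\section{The $C^*$-bialgebra $(A,\Delta)$}\label{sec3}

Let $\cH$ be the completion of $\cA$ for the inner product $\langle a,b\rangle=\varphi(b^*a)$, with inclusion $\Lambda:\cA\to\cH$. We also write $\Lambda$ for the inclusion of $\cA\odot\cA$ in $\cH\otimes\cH$.

\subsection{The operator $W$ and the $C^*$-algebra $A$}\label{sub3.1}

\begin{prop}\label{W}
There is a contraction $W$ on $\cH\otimes\cH$ such that, for $a,b\in\cA$,
\begin{align*}
W\Lambda(a\otimes b)&=\Lambda\bigl((S^{-1}\otimes\id)((S(a)\otimes1)\Delta(b))\bigr),\\
W^*\Lambda(a\otimes b)&=\Lambda\bigl(\Delta(b)(a\otimes1)\bigr),\\
W^*W\Lambda(a\otimes b)&=\Lambda\bigl(E(a\otimes b)\bigr).
\end{align*}
Moreover, left multiplication by any element of $\cA$ is bounded on $\Lambda(\cA)$.
\end{prop}

\begin{proof}
Let $W_0$ and $U_0$ be the maps on $\Lambda(\cA\odot\cA)$ given by the first two right-hand sides. Take $a,b,c,d\in\cA$, and put $x=(\id\otimes\varphi)(\Delta(d^*)(1\otimes b))$. By Theorem~\ref{facts}\,(4),
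\begin{equation}\label{coeff}
\bigl\langle W_0\Lambda(a\otimes b),\Lambda(c\otimes d)\bigr\rangle=\varphi(c^*xa)
=\bigl\langle\Lambda(a\otimes b),U_0\Lambda(c\otimes d)\bigr\rangle.
\end{equation}
By Theorem~\ref{facts}\,(3), $U_0W_0$ is left multiplication by $E$, which is a symmetric idempotent. Hence $\|W_0\xi\|^2=\langle U_0W_0\xi,\xi\rangle\le\|\xi\|^2$. So $W_0$ extends to a contraction $W$, and $W^*$ extends $U_0$.

Equation~\eqref{coeff} now gives $\|\Lambda(xa)\|\le\|\Lambda(b)\|\,\|\Lambda(d)\|\,\|\Lambda(a)\|$. The elements $x$ span $\cA$ by Lemma~\ref{span}.
\end{proof}

Left multiplication is thus a faithful non-degenerate ${}^*$-representation of $\cA$ on $\cH$, and we identify $\cA$ with its image.

\begin{defn}
Let $A$ be the norm closure of $\cA$ in $B(\cH)$, and let $M=A''$. We regard $M(A)$ as the algebra of those $x\in B(\cH)$ with $xA+Ax\subseteq A$.
\end{defn}

The algebras $\cB$ and $\cC$ are spanned by projections, so they also act by bounded left multiplications. These actions are faithful, hence isometric on finite sums of blocks. Since $\cB\cA=\cA=\cC\cA$, they extend to embeddings of $B$ and $C$ as non-degenerate $C^*$-subalgebras of $M(A)$. The projection $E\in M(B\otimes C)\subseteq M(A\otimes A)$ is then the operator $W^*W$.

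\subsection{The comultiplication and the idempotent $E$}\label{sub3.2}

For $x\in B(\cH)$, put $\widetilde\Delta(x)=W^*(1\otimes x)W$. This map is contractive and $\sigma$-weakly continuous.

\begin{prop}\label{bialg}
The restriction of $\widetilde\Delta$ to $A$ is a ${}^*$-homomorphism $\Delta:A\to M(A\otimes A)$ extending the comultiplication of $\cA$. It has the following properties.
\begin{enumerate}
\item For $a,b,c\in A$, the products $\Delta(a)(1\otimes b)$ and $\Delta(a)(b\otimes1)$ lie in $A\otimes A$, and \eqref{coass} holds.
\item The elements $(\id\otimes\omega)(\Delta(a)(1\otimes b))$, with $\omega\in A^*$ and $a,b\in A$, span a dense subspace of $A$. So do the elements $(\omega\otimes\id)((b\otimes1)\Delta(a))$.
\item $\Delta(A)(A\otimes A)$ is dense in $E(A\otimes A)$, and $(A\otimes A)\Delta(A)$ is dense in $(A\otimes A)E$.
\item Equation~\eqref{unit} holds in $M(A\otimes A\otimes A)$.
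\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in\cA$. On $\Lambda(\cA\odot\cA)$, the formula for $W^*$ gives $W^*(1\otimes x)=\Delta(x)W^*$. Hence $\widetilde\Delta(x)$ acts there as left multiplication by $\Delta(x)E=\Delta(x)$. So $\widetilde\Delta$ restricts to a contractive ${}^*$-homomorphism of $\cA$ into $M(A\otimes A)$. The first assertion, and (1)--(3), now follow from Definition~\ref{wmha} by continuity and by taking adjoints. For (2), note that a functional on a finite-dimensional subspace of $\cA$ extends to an element of $A^*$.

For (4), let $\Gamma$ be $\Delta\otimes\id$. Both algebraically and for $C^*$-algebras, $\Gamma$ is extended to multipliers by the rules $\Gamma(m)\Gamma(u)=\Gamma(mu)$ and $\Gamma(m)=\Gamma(m)(E\otimes1)$. The space $(E\otimes1)\cA^{\odot3}$ is spanned by the products $\Gamma(u)v$ with $u\in\cA^{\odot2}$ and $v\in\cA^{\odot3}$. So the two meanings of $\Gamma(E)$ agree on $\cA^{\odot3}$. The same applies to $\id\otimes\Delta$, and (4) follows from its algebraic version.
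\end{proof}

\section{The modular automorphism group}\label{sec4}

\subsection{The weight $\tilde\varphi$ and analyticity}\label{sub4.1}

For $a,b\in\cA$, we have $\langle\Lambda(a^*),\Lambda(b)\rangle=\langle\Lambda(\sigma(b^*)),\Lambda(a)\rangle$. So the map $\Lambda(a)\mapsto\Lambda(a^*)$ has a closure $T$, and $\nabla=T^*T$ satisfies
\begin{equation}\label{nabla}
\nabla\Lambda(a)=\Lambda\bigl(\sigma(a)\bigr),\quad a\in\cA.
\end{equation}
In particular, $\Lambda(\cA)$ is a left Hilbert algebra. We use three facts from modular theory \cite[Chapters~VI--VIII]{Tak}. The last one is Theorem~VI.1.26 there.

\begin{itemize}
\item[(M1)] There is a normal semi-finite faithful weight $\tilde\varphi$ on $M$ whose GNS map $\fN_{\tilde\varphi}\to\cH$ extends $\Lambda$. We denote this map by $\Lambda$ as well. The modular group of $\tilde\varphi$ is $\sigma_t(x)=\nabla^{it}x\nabla^{-it}$. It preserves $M$, the weight satisfies the KMS identities of \S\ref{sub1.3} with respect to it, and $\Lambda(\sigma_t(x))=\nabla^{it}\Lambda(x)$ for $x\in\fN_{\tilde\varphi}$.
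\item[(M2)] The right bounded vectors form a dense subspace of $\cH$. For such a vector $\eta$ there is a bounded operator $\pi'(\eta)$ with $\pi'(\eta)\Lambda(x)=x\eta$ for all $x\in\fN_{\tilde\varphi}$.
\item[(M3)] For $x\in\fN_{\tilde\varphi}$ there is a norm-bounded sequence $(a_n)$ in $\cA$ with $a_n\to x$ strongly and $\Lambda(a_n)\to\Lambda(x)$.
\end{itemize}

\begin{lem}\label{analytic}
For $a\in\cA$, the function $t\mapsto\sigma_t(a)$ extends to a norm-holomorphic function from the strip $|\operatorname{Im}z|<1$ into $B(\cH)$.
\end{lem}

\begin{proof}
By \eqref{nabla}, $\nabla^{\pm1}\Lambda(a)=\Lambda(\sigma^{\pm1}(a))$. Let $\eta$ be right bounded and $\zeta\in\cH$. The function
$$
F(z)=\bigl\langle\pi'(\eta)\nabla^{iz}\Lambda(a),\zeta\bigr\rangle
$$
is bounded and continuous on the closed strip, and holomorphic inside. For real $t$,
$$
F(t)=\langle\sigma_t(a)\eta,\zeta\rangle,\qquad F(t\mp i)=\bigl\langle\sigma_t(\sigma^{\pm1}(a))\eta,\zeta\bigr\rangle.
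$$
By the three lines theorem, $|F(z)|\le\max_\pm\|\sigma^{\pm1}(a)\|\,\|\eta\|\,\|\zeta\|$. So $F(z)=\langle X(z)\eta,\zeta\rangle$ for a uniformly bounded family of operators $X(z)$ with $X(t)=\sigma_t(a)$. This family is weakly holomorphic, hence norm-holomorphic.
\end{proof}

\subsection{The operator $K$ and a commutation relation}\label{sub4.2}

The next lemma is a standard piece of operator theory. We will apply it twice.

\begin{lem}\label{commute}
Let $G$ be a closed, densely defined, injective, conjugate-linear operator on a Hilbert space, and put $N=G^*G$. Let $X,Y$ be bounded operators and $\lambda>0$. Suppose that
$$
GX=YG\quad\text{and}\quad\lambda GX^*=Y^*G
$$
on a core for $G$ that is invariant under $X$ and $X^*$. Then $N^{it}XN^{-it}=\lambda^{it}X$ for all $t\in\mathbb R$.
\end{lem}

\begin{proof}
Since $G$ is closed, $YG\subseteq GX$ and $Y^*G\subseteq\lambda GX^*$. Taking adjoints in the second inclusion gives $\lambda XG^*\subseteq G^*Y$. Hence $\lambda XN\subseteq G^*YG\subseteq NX$, and so $(1+N)^{-1}X=X(1+\lambda N)^{-1}$. By the spectral theorem, $N^{it}X=X(\lambda N)^{it}$.
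\end{proof}

\begin{prop}\label{WK}
There is a positive non-singular operator $L$ on $\cH$ such that $W$ commutes with $L^{it}\otimes\nabla^{it}$ for all $t\in\mathbb R$. Consequently, for $x\in M$ and $\omega\in B(\cH)_*$,
\begin{equation}\label{covariance}
\sigma_t\bigl((\omega\otimes\id)(\widetilde\Delta x)\bigr)
=(\omega_t\otimes\id)\bigl(\widetilde\Delta(\sigma_t(x))\bigr),\quad\text{where }\omega_t=\omega(L^{-it}\,\cdot\,L^{it}).
\end{equation}
\end{prop}

\begin{proof}
Define $K_0\Lambda(a)=\Lambda(S(a)^*)$, so that $K_0^2=1$. For $a,b\in\cA$,
$$
\bigl\langle\Lambda(b),K_0\Lambda(a)\bigr\rangle=\varphi\bigl(S(a)b\bigr)=\varphi\bigl(S^{-1}(b)a\delta'\bigr)
=\varphi\bigl(\sigma^{-1}(\delta')S^{-1}(b)a\bigr),
$$
which is continuous in $\Lambda(a)$. So $K_0$ has a closure $K$. It is injective, since its graph is symmetric. Put $L=K^*K$.

Let $G$ be the closure of the map $\Lambda(a\otimes b)\mapsto\Lambda(S(a)^*\otimes b^*)$. The algebraic tensor product of two cores is a core for the closed tensor product. So $G=K\otimes T$ and $G^*G=L\otimes\nabla$. By Proposition~\ref{W},
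$$
GW\Lambda(a\otimes b)=\Lambda\bigl([(S(a)\otimes1)\Delta(b)]^*\bigr)
=\Lambda\bigl(\Delta(b^*)(S(a)^*\otimes1)\bigr)=W^*G\Lambda(a\otimes b).
$$
On $\Lambda(\cA\odot\cA)$ we have $G^2=1$, so $GW^*=WG$ there as well. Lemma~\ref{commute}, with $X=W$, $Y=W^*$ and $\lambda=1$, gives the commutation. It follows that
$$
\widetilde\Delta\bigl(\sigma_t(x)\bigr)=(L^{it}\otimes\nabla^{it})\widetilde\Delta(x)(L^{-it}\otimes\nabla^{-it}),
$$
and applying $\omega_t\otimes\id$ gives \eqref{covariance}.
\end{proof}

\subsection{Invariance of the $C^*$-algebra}\label{sub4.3}

\begin{prop}\label{slices}
For all $x\in M$ and $\omega\in B(\cH)_*$, we have $(\omega\otimes\id)(\widetilde\Delta x)\in M(A)$.
\end{prop}

\begin{proof}
It is enough to show that $(\omega\otimes\id)(\widetilde\Delta x)\,b\in A$ for $b\in A$, as the other side follows by taking adjoints. By norm continuity, we may assume that $b\in\cA$ and $\omega=\omega_{\Lambda(c),\Lambda(d)}$ with $c,d\in\cA$. On $\cA$ we then have
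$$
\omega=\varphi(d^*\,\cdot\,c)=\psi(\,\cdot\,c'),\quad\text{where }c'=c\,\sigma(d^*)\delta^{-1}\in\cA.
$$
By Theorem~\ref{facts}\,(2), we can write $E(c'\otimes b)$ as a finite sum $\sum_j\Delta(u_j)(1\otimes v_j)$ with $u_j,v_j\in\cA$. For $x\in\cA$, Theorem~\ref{facts}\,(4) gives
\begin{align*}
(\omega\otimes\id)(\widetilde\Delta x)\,b&=(\psi\otimes\id)\bigl(\Delta(x)(c'\otimes b)\bigr)\\
&=\sum_j(\psi\otimes\id)\bigl(\Delta(xu_j)\bigr)v_j\ \in\ V:=\sum_j\cB v_j.
\end{align*}
The subspace $V\subseteq\cA$ does not depend on $x$. It is finite-dimensional, because $v_j\in\cB\cA$ and $\cB$ is a direct sum of matrix algebras. In particular, it is $\sigma$-weakly closed. The left side is $\sigma$-weakly continuous in $x$, and $\cA$ is $\sigma$-weakly dense in $M$. So the left side lies in $V\subseteq A$ for every $x\in M$.
\end{proof}

\begin{thm}\label{key}
The group $(\sigma_t)$ restricts to a norm-continuous one-parameter group of automorphisms of $A$.
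\end{thm}

\begin{proof}
By Lemma~\ref{span}, $\cA$ is spanned by the elements $(\omega_{\Lambda(c),\Lambda(d)}\otimes\id)(\widetilde\Delta x)$ with $c,d,x\in\cA$. Equation~\eqref{covariance} and Proposition~\ref{slices} then show that $\sigma_t(\cA)\subseteq M(A)$ for all $t$. Write $[\,\cdot\,]$ for the quotient map $M(A)\to M(A)/A$.

Let $a\in\cA$, and choose $e\in\cA$ with $ea=a$. Since $\sigma_t(a)=\sigma_t(e)\sigma_t(a)$ and $[e]=0$, we have
$$
\bigl\|[\sigma_t(a)]\bigr\|=\bigl\|[\sigma_t(e)-e]\,[\sigma_t(a)]\bigr\|\le\|\sigma_t(e)-e\|\,\bigl\|[\sigma_t(a)]\bigr\|.
$$
By Lemma~\ref{analytic}, $\|\sigma_t(e)-e\|<1$ for $t$ near $0$. For such $t$ we conclude that $\sigma_t(a)\in A$.

If $f\in B(\cH)^*$ vanishes on $A$, then $t\mapsto f(\sigma_t(a))$ is real-analytic by Lemma~\ref{analytic}. It vanishes near $0$, hence everywhere. By the Hahn--Banach theorem, $\sigma_t(a)\in A$ for all $t$. Since $\cA$ is dense in $A$, we get $\sigma_t(A)\subseteq A$ for all $t$, and so $\sigma_t(A)=A$. Norm continuity holds on $\cA$ by Lemma~\ref{analytic}, and therefore on $A$.
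\end{proof}

\section{Left and right invariant weights}\label{sec5}

\subsection{The weight $\varphi$}\label{sub5.1}

The restriction of $\tilde\varphi$ to $A^+$ is a faithful lower semi-continuous weight. We have $\cA\subseteq\fN_{\tilde\varphi}$ and $\tilde\varphi(b^*a)=\varphi(b^*a)$ for $a,b\in\cA$. As $\cA^2=\cA$, this weight is densely defined and extends the functional $\varphi$, so we denote it by $\varphi$ too. By (M1) and Theorem~\ref{key}, it is a KMS weight, with $\sigma^\varphi_t=\sigma_t|_A$.

\begin{lem}\label{core}
For each $x\in\fN_\varphi$ there is a sequence $(x_n)$ in $\cA$ with $\|x_n-x\|\to0$ and $\Lambda(x_n)\to\Lambda(x)$.
\end{lem}

\begin{proof}
Suppose that $f\in A^*$ and $\eta\in\cH$ satisfy $f(a)=\langle\Lambda(a),\eta\rangle$ for all $a\in\cA$. By the Hahn--Banach theorem in $A\oplus\cH$, it suffices to prove that $f(x)=\langle\Lambda(x),\eta\rangle$. For $e\in\cA$, the functional $f(\,\cdot\,e)$ agrees with $\omega_{\Lambda(e),\eta}$ on $\cA$, hence on $A$. As $A$ has an approximate unit and $\cA$ is dense, $f$ is a norm limit of such functionals. So $f$ is strongly continuous on bounded sets, and (M3) finishes the proof.
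\end{proof}

\begin{prop}\label{left}
The weight $\varphi$ is left invariant: for $y\in\fM_\varphi$, we have $\Delta y\in\overline{\fM}_{\id\otimes\varphi}$ and $(\id\otimes\varphi)(\Delta y)\in C$.
\end{prop}

\begin{proof}
For $\omega\in\cG_\varphi$ and $x\in\fN_\varphi$, put $Q_\omega(x)=(\id\otimes\omega)(\Delta(x^*x))\in M(A)^+$. We must show that $Q_\omega(x)$ converges strictly to an element of $C$.

First let $x,a\in\cA$. Write $\Delta(x)(a\otimes1)=\sum_ja_j\otimes b_j$, with the $\Lambda(a_j)$ orthonormal. Then
\begin{align*}
\bigl\langle Q_\omega(x)\Lambda(a),\Lambda(a)\bigr\rangle&=\sum_j\omega(b_j^*b_j)\le\sum_j\varphi(b_j^*b_j)\\
&=\|W^*\Lambda(a\otimes x)\|^2\le\|\Lambda(a)\|^2\|\Lambda(x)\|^2.
\end{align*}
So $\|Q_\omega(x)\|\le\|\Lambda(x)\|^2$. By Lemma~\ref{core}, this holds for all $x\in\fN_\varphi$. For each $\xi\in\cH$, the map $x\mapsto\langle Q_\omega(x)\xi,\xi\rangle^{1/2}$ is a seminorm. It follows that
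\begin{equation}\label{equi}
\|Q_\omega(x)-Q_\omega(x')\|\le\|\Lambda(x-x')\|\bigl(\|\Lambda(x)\|+\|\Lambda(x')\|\bigr),\quad x,x'\in\fN_\varphi.
\end{equation}

For $x\in\cA$, let $Q(x)=(\id\otimes\varphi)(\Delta(x^*x))\in\cC$ be the algebraic slice. If $a\in\cA$, then $\Delta(x^*x)(a\otimes1)\in\cA\odot\cA$, so $Q_\omega(x)a\to Q(x)a$ in norm. The net is bounded and self-adjoint, hence $Q_\omega(x)\to Q(x)$ strictly.

For general $x\in\fN_\varphi$, take $(x_n)$ as in Lemma~\ref{core}. By \eqref{equi}, $Q_\omega(x_n)\to Q_\omega(x)$ in norm, uniformly in $\omega$, and $(Q(x_n))$ is a Cauchy sequence in $C$. Therefore $Q_\omega(x)$ converges strictly to $\lim_nQ(x_n)\in C$.
\end{proof}

\subsection{The weight $\psi$}\label{sub5.2}

\begin{prop}\label{right}
The functional $\psi$ extends to a KMS weight on $A$ that is right invariant: for $y\in\fM_\psi$, we have $\Delta y\in\overline{\fM}_{\psi\otimes\id}$ and $(\psi\otimes\id)(\Delta y)\in B$.
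\end{prop}

\begin{proof}
By the symmetry noted in \S\ref{sub1.1}, everything proved so far applies to the flipped comultiplication, with $\psi$ as the left integral. This gives the assertion for the completion of $\cA$ in the norm $\|\cdot\|_\psi$ of the GNS representation of $\psi$. The extended comultiplication and the embedding of $B$ are determined by their actions on $\cA\odot\cA$ and $\cA$. So we only need to check that $\|\cdot\|_\psi$ is the norm of $A$.

Let $a\in\cA$. On $\cA$, the positive functional $\psi(a^*\,\cdot\,a)=\varphi(a^*\,\cdot\,a\delta)$ agrees with $\omega=\omega_{\Lambda(a\delta),\Lambda(a)}$. Hence $\omega$ is positive on $A$. Choose $e\in\cA$ with $ea=a$. For $x\in\cA$,
$$
\psi(a^*x^*xa)=\omega(e^*x^*xe)\le\|x\|^2\omega(e^*e)=\|x\|^2\psi(a^*a).
$$
Thus $\|x\|_\psi\le\|x\|$. The reverse inequality follows by symmetry.
\end{proof}

\subsection{The quasi-invariance assumption}\label{sub5.3}

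One axiom remains, concerning the action of $\sigma_t$ on $B$. Only here do we need the additional hypothesis of \cite{Kahng}.

\begin{assumption}[Quasi-invariance]
$\sigma(\cB)\subseteq\cB$, and $\nu(\sigma(b))=\nu(b)$ for all $b\in\cB$.
\end{assumption}

Since $\sigma^{-1}(b)=\sigma(b^*)^*$, the first condition implies that $\sigma(\cB)=\cB$.

\begin{lem}\label{inner}
If $\sigma(\cB)=\cB$, then for each $\alpha$ there is a positive invertible $h_\alpha\in B_\alpha$ with $\sigma(b)=h_\alpha bh_\alpha^{-1}$ for all $b\in B_\alpha$.
\end{lem}

\begin{proof}
For $b\in\cB$ and $x\in\cA$,
\begin{equation}\label{pos}
\|\Lambda(xb^*)\|^2=\varphi(bx^*xb^*)=\varphi\bigl(x^*xb^*\sigma(b)\bigr).
\end{equation}
Taking $b=p_\alpha$ shows that $p_\alpha\sigma(p_\alpha)\ne0$. As $\sigma$ permutes the minimal central idempotents of $\cB$, it fixes $p_\alpha$. So on $B_\alpha\cong M_n(\mathbb C)$, it is conjugation by an invertible matrix $h$.

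Fix a unit column vector $w$, and $x\in\cA$ with $xww^*\ne0$. For a column vector $v\ne0$, the matrix $b=vw^*$ satisfies $xb^*\ne0$. Then \eqref{pos} reads
$$
0<(v^*hv)\,\varphi(x^*xww^*h^{-1}).
$$
The last factor does not depend on $v$, so a scalar multiple of $h$ is positive definite.
\end{proof}

\begin{prop}\label{theta}
Under the quasi-invariance assumption, $(\sigma_t)$ restricts to a norm-continuous one-parameter group $(\theta_t)$ of automorphisms of $B$, and $\nu\circ\theta_t=\nu$.
\end{prop}

\begin{proof}
Choose matrix units for $B_\alpha$ that diagonalize $h_\alpha$, and let $u$ be one of them. Then $\sigma(u)=\lambda u$ for some $\lambda>0$, and $u^*u$ is a projection fixed by $\sigma$.

For $b\in\cB$, define $r(b)\Lambda(x)=\Lambda(xb)$ on $\Lambda(\cA)$. As $\varphi(by^*x)=\varphi(y^*x\sigma(b))$, the operator $r(b^*)$ has formal adjoint $r(\sigma(b))$. So $Y=r(u^*)$ has formal adjoint $\lambda r(u)$, and $r(u)Y=r(u^*u)$ is a symmetric idempotent. Hence $Y$ is bounded, and $Y^*$ extends $\lambda r(u)$. On $\Lambda(\cA)$ we have $Tu=YT$ and $\lambda Tu^*=Y^*T$. By Lemma~\ref{commute},
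$$
\sigma_t(u)=\lambda^{it}u.
$$
Thus $(\sigma_t)$ preserves each $B_\alpha$, and it restricts to a norm-continuous group on $B$. Since $\nu(u)=\nu(\sigma(u))=\lambda\nu(u)$, either $\lambda=1$ or $\nu(u)=0$. So $\nu\circ\sigma_t=\nu$ on each $B_\alpha$, and therefore on $B^+$.
\end{proof}

\section{The $C^*$-algebraic locally compact quantum groupoid}\label{sec6}

We recall the axioms from \cite[Definition~4.8]{KVD1}.

\begin{defn}\label{lcqg}
A {\em locally compact quantum groupoid of separable type\/} is a tuple $(A,\Delta,E,B,\nu,\varphi,\psi)$ satisfying the following conditions.
\begin{itemize}
\item[(i)] $A$ is a $C^*$-algebra, and $\Delta:A\to M(A\otimes A)$ is a comultiplication, that is, a ${}^*$-homomorphism with properties (1) and (2) of Proposition~\ref{bialg}.
\item[(ii)] $B\subseteq M(A)$ is a non-degenerate $C^*$-subalgebra with a KMS weight $\nu$. There are a $C^*$-subalgebra $C\subseteq M(A)$ and a ${}^*$-anti-isomorphism $R:B\to C$ for which $E$ is a projection in $M(B\otimes C)$ and $(E,B,\nu)$ is a separability triple.
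\item[(iii)] $E$ has properties (3) and (4) of Proposition~\ref{bialg}.
\item[(iv)] $\varphi$ and $\psi$ are KMS weights on $A$. For $y\in\fM_\varphi$, we have $\Delta y\in\overline{\fM}_{\id\otimes\varphi}$ and $(\id\otimes\varphi)(\Delta y)\in M(C)$. For $y\in\fM_\psi$, we have $\Delta y\in\overline{\fM}_{\psi\otimes\id}$ and $(\psi\otimes\id)(\Delta y)\in M(B)$.
\item[(v)] The modular group of $\varphi$, extended to $M(A)$, restricts to a one-parameter group of automorphisms of $B$ that leaves $\nu$ invariant.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
Let $(\cA,\Delta,E,\varphi,\psi)$ be a weak multiplier Hopf ${}^*$-algebra with faithful integrals, as in Definition~\ref{wmha}, satisfying the quasi-invariance assumption. Let $A$ be the norm closure of $\cA$ in the GNS representation of $\varphi$, and let $B$ be the norm closure of $\cB$. Then $\Delta$, $E$, $\nu$, $\varphi$ and $\psi$ extend so that $(A,\Delta,E,B,\nu,\varphi,\psi)$ is a locally compact quantum groupoid of separable type.
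\end{thm}

\begin{proof}
Conditions (i) and (iii) are Proposition~\ref{bialg}. Condition (ii) is Proposition~\ref{triple}, together with the embeddings in \S\ref{sub3.1}. Condition (iv) was proved in \S\ref{sub5.1} and \S\ref{sub5.2}, and condition (v) is Proposition~\ref{theta}.
\end{proof}

\begin{rem}
Quasi-invariance can always be arranged by changing the left integral. To see this, recall that $\Delta b=(1\otimes b)E=E(1\otimes b)$ for $b\in M(\cB)$ \cite[Proposition~3.4]{LS}. So the functionals $\varphi(b\,\cdot\,)$ and $\varphi(\,\cdot\,b)$ are left invariant. By \cite[Proposition~1.8]{VDW3}, every left invariant functional has the form $\varphi(\,\cdot\,y)$ with $y\in M(\cB)$. Applied to $\varphi(b\,\cdot\,)$, this gives $\sigma(b)\in M(\cB)$. Since $\sigma^{-1}(b)=\sigma(b^*)^*$, the map $\sigma$ is an automorphism of $M(\cB)=\prod_\alpha B_\alpha$. It permutes the minimal ideals $B_\alpha$, so $\sigma(\cB)=\cB$.

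Now let $h=(h_\alpha)\in M(\cB)$ be given by Lemma~\ref{inner}. Then
$$
\varphi'=\varphi(h^{-1/2}\,\cdot\,h^{-1/2})=\varphi(\,\cdot\,h^{-1})
$$
is a positive faithful left integral, and $\varphi'(bx)=\varphi'(xb)$ for $b\in\cB$ and $x\in\cA$. Its modular automorphism is the identity on $\cB$, so Theorem~\ref{main} applies to $\varphi'$. By the proof of Proposition~\ref{right}, the $C^*$-algebra $A$ is unchanged.
\end{rem}

\begin{thebibliography}{99}

\bibitem{DCVD}
K.~De Commer and A.~Van Daele, \emph{Multiplier Hopf algebras imbedded in locally compact quantum groups}, Rocky Mountain J. Math. \textbf{40} (2010), 1149--1182.

\bibitem{Kahng}
B.J.~Kahng, \emph{Construction of a $C^*$-algebraic quantum groupoid from a weak multiplier Hopf algebra}, \texttt{arXiv:2109.08803}.

\bibitem{LS}
B.J.~Kahng and A.~Van Daele, \emph{The Larson--Sweedler theorem for weak multiplier Hopf algebras}, Comm. Algebra \textbf{46} (2018), 1--27.

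\bibitem{KVD1}
B.J.~Kahng and A.~Van Daele, \emph{A class of $C^*$-algebraic locally compact quantum groupoids Part I. Motivation and definition}, Internat. J. Math. \textbf{29} (2018), 1850029.

\bibitem{KVD2}
B.J.~Kahng and A.~Van Daele, \emph{A class of $C^*$-algebraic locally compact quantum groupoids Part II. Main theory}, Adv. Math. \textbf{354} (2019), 106761.

\bibitem{KV}
J.~Kustermans and S.~Vaes, \emph{Weight theory for $C^*$-algebraic quantum groups}, \texttt{arXiv:math/9901063}.

\bibitem{KuVD}
J.~Kustermans and A.~Van Daele, \emph{$C^*$-algebraic quantum groups arising from algebraic quantum groups}, Internat. J. Math. \textbf{8} (1997), 1067--1139.

\bibitem{Runde}
V.~Runde, \emph{Uniform continuity over locally compact quantum groups}, J. Lond. Math. Soc. (2) \textbf{80} (2009), 55--71.

\bibitem{Tak}
M.~Takesaki, \emph{Theory of Operator Algebras II}, Encyclopaedia of Mathematical Sciences, vol.~125, Springer-Verlag, 2003.

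\bibitem{Tim}
T.~Timmermann, \emph{Measured quantum groupoids associated to proper dynamical quantum groups}, \texttt{arXiv:1206.6744}.

\bibitem{VDsep}
A.~Van Daele, \emph{Separability idempotents and multiplier algebras}, \texttt{arXiv:1301.4398}.

\bibitem{VD23}
A.~Van Daele, \emph{Algebraic quantum groups and duality II. Multiplier Hopf ${}^*$-algebras with positive integrals}, \texttt{arXiv:2304.13482}.

\bibitem{VDW1}
A.~Van Daele and S.~Wang, \emph{Weak multiplier Hopf algebras I. The main theory}, J. Reine Angew. Math. \textbf{705} (2015), 155--209.

\bibitem{VDW3}
A.~Van Daele and S.~Wang, \emph{Weak multiplier Hopf algebras III. Integrals and duality}, \texttt{arXiv:1701.04951}.

\end{thebibliography}

\end{document}
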